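\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\QIP}{\mathsf{QIP}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\PostBPP}{\mathsf{PostBPP}}
\newcommand{\PostBQP}{\mathsf{PostBQP}}
\newcommand{\Ptr}{\mathsf{Ptr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}

\title{Every Adaptive Query Counts Relative to a Random Oracle}
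\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether adaptive queries to $\NP$ can be replaced by parallel queries, or by postselection, relative to a \emph{random} oracle. Beigel and Chen constructed oracles that rule out both classical and quantum postselection. For a random oracle the quantum separation is known to disappear. We show that the classical one remains.

With probability one, $q+1$ adaptive queries to $\Sigma_k$ are strictly stronger than $q$, for every $k\ge1$ and every $q(n)$ up to a constant fraction of the input length. For all larger polynomial bounds, a logarithmic factor more queries gives a separation. In particular $\Theta_{k+1}\ne\Delta_{k+1}$ at every level of the polynomial hierarchy, and $\cP^{\NP}\not\subseteq\PostBPP$. We also determine what classical postselection saves: in the same range of $q$, a machine with $q$ calls to $\PostBPP$ can simulate $d$ adaptive $\NP$ queries if and only if $d\le q+O(\log n)$.

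The proofs rest on one construction: an increasing sequence of exponentially many inputs, each of them almost uniformly distributed, along which a $\cP^{\NP}$ function changes its value at every step.
\end{abstract}

\section{Introduction}

\subsection{Background}

A machine with postselection may condition on an event of very small probability. In polynomial time this gives the classical class $\PostBPP$~\cite{HHT97} and the quantum class $\PostBQP=\PP$~\cite{Aar05}. Both classes can answer polynomially many parallel queries to $\NP$, or equivalently $O(\log n)$ adaptive ones~\cite{HHT97}.

Beigel~\cite{Bei94} constructed an oracle for which neither class can answer $\omega(\log n)$ adaptive queries. Chen~\cite{Chen16} found a general reason. If a function or its negation lacks an efficient small bounded-error algorithm, then a tree of adaptive queries to it defeats postselection. His argument is nearly the same in the classical and the quantum case.

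These oracles are chosen to defeat the machines, so they do not tell us whether adaptivity matters on typical data. For quantum postselection it does not: relative to a random oracle, all of $\PH$ lies in $\PostBQP$ (Proposition~\ref{prop:toda}). This leaves the classical case, and behind it a more basic question.

\begin{question}\label{q:main}
Relative to a random oracle, is $\cP^{\NP}$ contained in $\PostBPP$? Are adaptive queries to $\NP$ stronger than parallel ones at all? If so, does each further query add power?
\end{question}

The neighboring questions are settled. Relative to a random oracle, $\NP\ne\mathsf{coNP}$ by Bennett and Gill~\cite{BG81}. Cai~\cite{Cai87} showed that the Boolean hierarchy is infinite, which separates any two constant numbers of queries. Rossman, Servedio and Tan~\cite{RST15,HRST17} showed that the polynomial hierarchy is infinite. See~\cite{Ist26} for recent work on separations with immunity. To our knowledge, the range between logarithmically many and polynomially many queries has remained open.

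\subsection{Random oracles and the corresponding question in query complexity}

The standard way to count adaptive queries is to count \emph{mind changes}~\cite{Bei91}. Suppose the input is modified repeatedly in such a way that witnesses appear and never disappear. A machine with $q$ queries to $\NP$ then changes its output at most $2^q-1$ times. To prove a lower bound, one exhibits a longer sequence of such modifications along which the correct answer alternates.

Chen's induction follows a sequence of this kind. It switches on the left subtree, then the root, then the right subtree. Along the way, whole subtrees consist only of yes-instances or only of no-instances, which a random oracle essentially never provides.

\begin{question}\label{q:query}
Can a $\cP^{\NP}$ function alternate along an exponentially long increasing sequence in which every input looks random?
\end{question}

We answer Question~\ref{q:query} with a tree in which each node holds a set, and this set names the next node.

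\begin{defi}[Pointer Construction]\label{def:ptr}
Fix integers $b,d\ge1$ and a nonempty set $I\subseteq\{0,\dots,b\}$. A \emph{node} is a sequence of fewer than $d$ subsets of $[b]$, and the empty sequence is the root. A \emph{labeling} $X$ assigns a set $X(v)\subseteq[b]$ to each node $v$. A sequence $(S_1,\dots,S_d)$ is \emph{admissible} if
\[
S_i\subseteq X(S_1,\dots,S_{i-1})\quad\text{and}\quad |S_i|\in I\qquad(1\le i\le d).
\]
Let $\lambda(X)\in I^d$ be the lexicographically largest vector $(|S_1|,\dots,|S_d|)$ over admissible sequences, or the least element of $I^d$ if there are none. Then $\Ptr(X)$ is the parity of the last entry of $\lambda(X)$.
\end{defi}

A lower bound on $\lambda(X)$ is certified by at most $bd$ statements of the form $a\in X(v)$. If these statements are in $\NP$, binary search computes $\Ptr$ with $\lceil d\log_2|I|\rceil$ queries to $\NP$.

\subsection{Our results}

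All classes below are taken relative to a random oracle. We write $\cP^{\mathcal C[q]}$ for polynomial time with at most $q(n)$ adaptive queries to a language in $\mathcal C$. Direct queries to the random oracle are not counted. A \emph{query bound} is a polynomially bounded function $q:\mathbb N\to\mathbb N$ computable in time $\poly(n)$. The number $\gamma>0$ is an absolute constant.

\begin{theo}[Query Hierarchy]\label{theo:hier}
With probability $1$, the following hold for every $k\ge1$ and every query bound $q$.
\begin{enumerate}
\item[(a)] If $q(n)\le\gamma n$ for all large $n$, then
\[
\cP^{\Sigma_k[q+1]}\not\subseteq\cP^{\Sigma_k[q]}
\qquad\text{and}\qquad
\cP^{\Sigma_k[q+2]}\not\subseteq\BPP^{\Sigma_k[q]}.
\]
\item[(b)] With no restriction on $q$, we have $\cP^{\Sigma_k[O((q+1)\log n)]}\not\subseteq\BPP^{\Sigma_k[q]}$.
\end{enumerate}
For $k=1$, these statements hold even if the machines on the right query $\QIP$ in place of $\NP$.
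\end{theo}

\begin{theo}[Postselection]\label{theo:post}
With probability $1$, the following hold for every query bound $d$.
\begin{enumerate}
\item[(a)] For every $k\ge1$, we have $\cP^{\Sigma_k[d]}\subseteq\PostBPP^{\Sigma_{k-1}}$ if and only if $d=O(\log n)$.
\item[(b)] For every query bound $q$ with $1\le q(n)\le\gamma n$ for all large $n$, we have $\cP^{\NP[d]}\subseteq\cP^{\PostBPP[q]}$ if and only if $d\le q+O(\log n)$.
\end{enumerate}
\end{theo}

So classical postselection saves $O(\log n)$ queries in total, even when it is used at every step. The containments in Theorem~\ref{theo:post} follow from~\cite{HHT97}; the lower bounds are our contribution.

Both theorems come from a quantitative estimate, given in Theorems~\ref{theo:first} and~\ref{theo:higher}. Averaged over our hard distributions, a machine with $q\le d$ queries errs on the depth-$d$ construction with probability at least
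\[
\tfrac12\bigl(1-2^{q-d}\bigr)-o(1).
\]

We do not obtain the separation between $q$ and $q+1$ queries when $q$ exceeds $\gamma n$. Our proof of it hides the hard instance among $2^{\Theta(q)}$ others, and an input of length $n$ can name only $2^n$ instances.

\subsection{Applications in oracle separations}

Each of the following holds with probability $1$.
\begin{itemize}
\item \emph{Adaptive queries are stronger than parallel queries.} For every $k\ge1$,
\[
\Theta_{k+1}=\cP^{\|\Sigma_k}\subsetneq\cP^{\Sigma_k}=\Delta_{k+1}
\qquad\text{and}\qquad
\cP^{\Sigma_k}\not\subseteq\BPP^{\|\Sigma_k}.
\]
This follows from Theorem~\ref{theo:hier}(a) with $q=\lfloor\gamma n\rfloor$, since parallel queries can be replaced by $O(\log n)$ adaptive ones.
\item \emph{The two kinds of postselection differ on $\cP^{\NP}$.} We have $\cP^{\NP}\not\subseteq\PostBPP$, while $\cP^{\NP}\subseteq\PostBQP$.
\item \emph{No fixed polynomial number of queries suffices.} For all integers $a,k\ge1$, we have $\cP^{\Sigma_k[n^a]}\subsetneq\cP^{\Sigma_k[n^{a+1}]}$.
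\item \emph{Quantum proofs do not replace adaptivity.} The class $\cP^{\QMA[O(\log n)]}$ studied by Ambainis~\cite{Amb14} does not contain $\cP^{\NP}$, so it differs from $\cP^{\QMA}$.
\end{itemize}

\paragraph*{Comparison with previous separations}
Specially constructed oracles separating $\cP^{\|\NP}$ from $\cP^{\NP}$ go back to Buss and Hay~\cite{BH91}. The oracles of~\cite{Bei94,Chen16} also place $\cP^{\NP}$ outside $\PP$, a property that has probability zero. Cai's theorem~\cite{Cai87} gives the first separation in Theorem~\ref{theo:hier}(a) for $k=1$ and constant $q$.

One can also approach the problem by showing that a collapse of the query hierarchy collapses $\PH$, as Kadin~\cite{Kad88} did, and then applying~\cite{RST15}. That argument gives the machine about $2^q$ separate instances as input, so it stops at $q=O(\log n)$.

We use mind changes~\cite{Bei91}, lexicographic maximization~\cite{Kre88}, and the order of traversal from~\cite{Chen16}. That a verifier barely notices a randomly placed witness is the idea behind the lower bounds of~\cite{BG81,CCG94,BBBV97}. The new ingredient is Lemma~\ref{lem:chain}, which makes the long sequence look random.

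\subsection{Paper organization}

Section~\ref{sec:pre} fixes notation and lists the known results we need. Section~\ref{sec:hard} states the key lemma and builds the hard distributions from it. Sections~\ref{sec:first} and~\ref{sec:higher} prove the theorems for $k=1$ and for $k\ge2$. Section~\ref{sec:chain} proves the key lemma. The appendix contains proofs of two standard facts.

\section{Preliminaries}\label{sec:pre}

\subsection{Random oracles}

A random oracle $R$ contains each string independently with probability $1/2$. Machines are clocked, so they respect their time and query bounds whatever answers they receive. There are countably many machines and query bounds. It therefore suffices to show that each one succeeds with probability $0$. We use the following form of the Lebesgue density theorem.

\begin{lem}\label{lem:density}
Let $E$ be a measurable set of oracles and let $\delta>0$. If $\Pr[R\in E\mid R\text{ extends }\sigma]\le1-\delta$ for every finite initial segment $\sigma$, then $\Pr[R\in E]=0$.
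\end{lem}

\subsection{Complexity classes}

We write $\Sigma_k$ for the $k$th level of $\PH$, with $\Sigma_0=\cP$. A $\BPP$ machine errs with probability at most $1/3$. A $\PostBPP$ machine is a randomized polynomial-time machine that outputs $0$, $1$ or ``fail''. It \emph{has answer $c$} on an input if it outputs $c$ with positive probability, and at least twice as often as $1-c$. It decides a language if it has the correct answer on every input.

Polynomially many parallel queries to $\Sigma_k$ can be replaced by $O(\log n)$ adaptive ones~\cite{BH91}. One finds the number of positive answers by binary search, and asks one more query for the output. We also use $\cP^{\NP[O(\log n)]}\subseteq\PostBPP$~\cite{HHT97}. Both facts relativize. The next two are also known, and are proved in the appendix.

\begin{lem}[following~\cite{Sto85}]\label{lem:stock}
For every $\PostBPP$ oracle machine $M$ there are an $\NP$ oracle machine $B$ and a randomized algorithm with the following properties. On input $(y,1^n)$, the algorithm runs in polynomial time, makes parallel queries to $B^O$, and makes no direct queries to the oracle $O$. Whenever $M^O$ has an answer on $y$, the algorithm outputs it with probability at least $1-2^{-n}$.
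\end{lem}

Consequently, relative to every oracle,
\begin{equation}\label{eq:sandwich}
\cP^{\Sigma_k[O(\log n)]}\subseteq\PostBPP^{\Sigma_{k-1}}\subseteq\BPP^{\Sigma_k[O(\log n)]}.
\end{equation}

\begin{prop}[following~\cite{TO92,Tar93}]\label{prop:toda}
With probability $1$, $\PH^R\subseteq\PP^R=\PostBQP^R$.
\end{prop}

\subsection{Quantum verifiers}

For a polynomial-time quantum interactive verifier, let $\val(y,R)$ be the supremum over provers of its acceptance probability on input $y$ with oracle $R$. A language in $\QIP^R$ has a verifier whose value is at least $2/3$ on members and at most $1/3$ on other strings. An $\NP$ verifier is a special case, with values in $\{0,1\}$.

A fixed prover is a fixed sequence of quantum operations. Together with the verifier it forms an ordinary quantum query algorithm, so the hybrid argument applies to the pair.

\begin{lem}[\cite{BBBV97}]\label{lem:bbbv}
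For every quantum algorithm with at most $\tau$ queries and every oracle $R$, there are weights $m_u\ge0$ on oracle positions, with $\sum_u m_u\le\tau$, such that changing $R$ on a set $D$ changes the acceptance probability by at most $2\bigl(\tau\sum_{u\in D}m_u\bigr)^{1/2}$.
\end{lem}

\subsection{The average-case depth hierarchy}

The following theorem is needed only for $k\ge2$. It is the lower bound of Rossman, Servedio and Tan against circuits with the opposite alternation pattern. We pass to the dual formula when their top gate is an AND.

\begin{theo}[\cite{RST15}]\label{theo:rst}
For every $k\ge2$ there are a constant $c>0$ and an explicit family of read-once formulas $G_m$ on $2^{\Theta(m)}$ variables, of depth $k+1$, with top gate OR and bottom fan-in $m$, such that the following holds for large $m$. Every circuit of depth $k+1$ and size at most $2^{2^{cm}}$ with top gate AND agrees with $G_m$ on at most a $1/2+2^{-cm}$ fraction of inputs.
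\end{theo}

Here explicit means that a $\Sigma_k$ machine with oracle access to $z$ decides $G_m(z)=1$ in time $\poly(m)$.

Put $\eta=2^{-cm}$ and $p=\Pr[G_m=1]$. The constant circuits show that $|p-1/2|\le\eta$. Let $C$ satisfy the same depth and size bounds with top gate OR, and put $c_i=\Pr[C=1\mid G_m=i]$. The theorem applied to $\neg C$ gives $p(1-c_1)+(1-p)c_0\le1/2+\eta$. Replacing $p$ by $1/2$ changes the left side by at most $\eta$. Hence
\begin{equation}\label{eq:onesided}
\Pr[C=1\mid G_m=1]\ \ge\ \Pr[C=1\mid G_m=0]-4\eta.
\end{equation}

\section{The hard distributions}\label{sec:hard}

\subsection{The hard language}

Fix $k\ge1$ and a query bound $d=d(n)$. A \emph{gadget} is a family of Boolean functions $g=g_n$ on at most $2^{\poly(n)}$ bits with two properties. First, a $\Sigma_k$ machine with oracle access to $z$ decides $g(z)=1$ in time $\poly(n)$. Second, $p:=\Pr[g=1]=1/2+O(2^{-n})$.

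We use Definition~\ref{def:ptr} in one of two settings. Here $b_0$ is a large absolute constant divisible by $12$, and $\gamma=1/(4\lceil\log_2b_0\rceil)$.
\begin{itemize}
\item \emph{Narrow setting}, used if $d(n)\le2\gamma n$ for all large $n$: take $b=b_0$ and $I=\{b/2,\,b/2+1\}$.
\item \emph{Wide setting}, used otherwise: take $b=12(n+d)^3$ and $I=\{0,\dots,b\}$.
\end{itemize}

Reserve disjoint finite regions $Z_n$ of the oracle, consisting of strings of length $\poly(n)$. The region $Z_n$ has one \emph{block} for each triple $(x,v,a)$, where $x\in\{0,1\}^n$, $v$ is a node and $a\in[b]$. Each block holds an input to $g$. The oracle thus gives every $x$ a labeling
\[
X^x(v)=\{a:\ g\text{ equals }1\text{ on block }(x,v,a)\}.
\]
Define $L^R=\{x:\Ptr(X^x)=1\}$, leaving out the lengths with $d(n)=0$. Since $\Sigma_k$ is closed under existential quantification and conjunctions of polynomial length, binary search for $\lambda(X^x)$ gives, for every oracle,
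\begin{equation}\label{eq:upper}
L^R\in\cP^{\Sigma_k[d]}\ \text{ (narrow setting)},\qquad
L^R\in\cP^{\Sigma_k[O(d\log n)]}\ \text{ (either setting)}.
\end{equation}

\subsection{A long sequence of typical inputs}

Under a random oracle, each event $a\in X^x(v)$ occurs independently with probability $p$. Write $\mu$ for the resulting distribution, both on a single label and on a whole labeling. The following key lemma is proved in Section~\ref{sec:chain}.

\begin{lem}\label{lem:chain}
In either setting, for all large $n$ with $d\ge1$, there are jointly distributed labelings $X_0,\dots,X_{2^d-1}$ such that:
\begin{enumerate}
\item[(i)] $X_j(v)\subseteq X_{j+1}(v)$ for all $j$ and $v$, and at most $3\cdot2^d$ elements are added over the whole sequence;
\item[(ii)] $\Ptr(X_j)=j\bmod2$;
\item[(iii)] $\sum_X\Pr[X_j=X]^2/\mu(X)\le2^{n/2}$ for every $j$.
\end{enumerate}
\end{lem}

We now turn these labelings into oracles. Fix the oracle arbitrarily outside $Z_n$. Also fix a coupling $(z^0,z^1)$ of the uniform distributions on $g^{-1}(0)$ and $g^{-1}(1)$. Perform the following experiment.
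\begin{enumerate}
\item Choose $x\in\{0,1\}^n$ uniformly, and draw $X_0,\dots,X_{2^d-1}$ from Lemma~\ref{lem:chain}. At time $j$, the labeling of $x$ is $X_j$.
\item Give every other string of length $n$ an independent labeling from $\mu$, the same at all times.
\item Draw an independent pair $(z^0,z^1)$ for every block. In the oracle $Y_j$, the block holds $z^1$ if the corresponding element belongs to its label at time $j$, and $z^0$ otherwise.
\end{enumerate}
Then $x\in L^{Y_j}$ exactly when $j$ is odd. Call the replacement of $z^0$ by $z^1$ in one block a \emph{raise}. The whole sequence $Y_0,\dots,Y_{2^d-1}$ is produced by at most $3\cdot2^d$ raises, in distinct blocks.

For a randomized oracle procedure $\mathcal A$, define
\[
\err(\mathcal A)=2^{-d}\sum_{j=0}^{2^d-1}\Pr\bigl[\mathcal A^{Y_j}(x)\ne j\bmod2\bigr].
\]
A lower bound on this quantity gives a random oracle separation.

\begin{lem}\label{lem:transfer}
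Let $E$ be a measurable set of oracles. Suppose that for all large $n$, all $R\in E$ and all $x\in\{0,1\}^n$, the procedure $\mathcal A^R$ decides $x\in L^R$ with error at most $\beta$. Suppose also that for infinitely many $n$ we have $\err(\mathcal A)\ge\beta+1/50$, however the oracle is fixed outside $Z_n$. Then $\Pr[R\in E]=0$.
\end{lem}

\begin{proof}
Put $\rho(X)=\Pr[X_j=X]/\mu(X)$. At time $j$, the joint distribution of the $2^n$ labelings has density $2^{-n}\sum_{x'}\rho(X^{x'})$ with respect to independent samples from $\mu$. This is an average of $2^n$ independent variables, each with mean $1$ and second moment at most $2^{n/2}$. Its variance is at most $2^{-n/2}$, so the two distributions are within total variation distance $2^{-n/4}$.

Step 3 turns independent samples from $\mu$ into a uniform assignment to $Z_n$. Hence $Y_j$ is within $2^{-n/4}$ of uniform on $Z_n$. When $Y_j\in E$, the error bound $\beta$ applies to every input of length $n$, including $x$. Therefore
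\[
\err(\mathcal A)\le\beta+\Pr[R\notin E\mid R\text{ outside }Z_n]+2^{-n/4}.
\]
For infinitely many $n$, the conditional probability is thus at least $1/100$ for every assignment outside $Z_n$. Any finite initial segment avoids $Z_n$ for large $n$, so Lemma~\ref{lem:density} applies.
\end{proof}

\section{Proof for the first level}\label{sec:first}

\subsection{The gadget and the quantitative bound}

Let $k=1$ and $w=4d+n$. A block consists of $2^w\ln2+O(1)$ \emph{cells} of $w$ bits each. A cell is \emph{on} if all its bits are $1$, and $g=1$ if some cell is on. This is the tribes function. It is a gadget, since $p=1/2+O(2^{-w})$.

For the coupling, draw $z^0$ uniformly from $g^{-1}(0)$. Independently draw a set $J$ of cells, distributed as the set of cells that are on in a uniform element of $g^{-1}(1)$. Obtain $z^1$ from $z^0$ by filling the cells of $J$ with ones. Then $z^1$ is uniform on $g^{-1}(1)$. For large $n$, each cell lies in $J$ with probability
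\begin{equation}\label{eq:cell}
2^{-w}/p\ \le\ \epsilon:=3\cdot2^{-w}.
\end{equation}

Our lower bound allows exponentially many parallel queries. Fix a verifier and a polynomial $\tau=\tau(n)$. A \emph{$K$-test procedure} works as follows, with no limit on its running time.
\begin{enumerate}
\item It tosses coins and reads at most $2^d\tau$ oracle bits, possibly adaptively.
\item It lists at most $K$ strings, on each of which the verifier makes at most $\tau$ queries.
\item A threshold $\theta$ is drawn uniformly from $(1/3,2/3)$. The procedure learns the \emph{test bit} $\one[\val(y,R)>\theta]$ of each listed string $y$.
\item It outputs a function of its input, its coins, the bits it read and the test bits.
\end{enumerate}

\begin{theo}\label{theo:first}
Every $K$-test procedure $\mathcal A$ satisfies
\[
\err(\mathcal A)\ \ge\ \frac12\Bigl(1-\frac{K+1}{2^d}\Bigr)-O\bigl(\tau2^{-n/2}\bigr).
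\]
\end{theo}

\subsection{Proof for Theorem~\ref{theo:hier} with $k=1$ and Theorem~\ref{theo:post}(b)}

We derive the separations before proving the bound.

\begin{proofof}{Theorem~\ref{theo:hier} for $k=1$}
Take $d=q+1$ against deterministic machines and $d=q+2$ against randomized ones. In part (a) the narrow setting applies. In every case, \eqref{eq:upper} puts $L^R$ in the class on the left.

Fix a machine $M$ with $q$ queries and a verifier. Let $E$ be the set of oracles for which the verifier defines a $\QIP$ language and $M$, querying that language, decides $L^R$.

Define $\mathcal A$ as follows. It tosses the coins of $M$ and runs $M$ under all $2^q$ sequences of answers. It lists the at most $2^q-1$ queries that occur. It then outputs what $M$ outputs when its queries are answered by the test bits. This is a $(2^q-1)$-test procedure for a suitable polynomial $\tau$. For $R\in E$, the test bits are the true answers.

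By Theorem~\ref{theo:first}, $\err(\mathcal A)\ge1/4-o(1)$ when $d=q+1$, and $\err(\mathcal A)\ge3/8-o(1)$ when $d=q+2$. Lemma~\ref{lem:transfer}, with $\beta=0$ and $\beta=1/3$ respectively, gives $\Pr[R\in E]=0$.
\end{proofof}

\begin{proofof}{Theorem~\ref{theo:post}(b)}
Suppose $d\le q+O(\log n)$. Use $q-1$ calls to $\PostBPP$ for the first $q-1$ queries to $\NP$. The rest of the computation is in $\cP^{\NP[O(\log n)]}$, so one more call finishes it.

Now suppose that $d-q$ is not bounded above by $O(\log n)$. This stays true if we replace $d$ by $\min(d,\lfloor2\gamma n\rfloor)$. So we may use the narrow setting, and $L^R\in\cP^{\NP[d]}$.

Fix a deterministic machine $M$ with $q$ queries and a $\PostBPP$ machine $M'$. Let $E$ be the set of oracles for which $M'$ decides a language and $M$, querying that language, decides $L^R$. As before, $\mathcal A$ finds the at most $2^q-1$ possible queries of $M$. It answers each of them by the algorithm of Lemma~\ref{lem:stock}, listing all the $\NP$ queries this needs. Thus $\mathcal A$ is a $K$-test procedure with $K\le2^q\poly(n)$.

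For $R\in E$, a union bound over the $q$ queries that $M$ actually asks bounds the error by $q2^{-n}\le1/10$ for large $n$. For infinitely many $n$ we have $K+1\le2^{d-1}$, and then $\err(\mathcal A)\ge1/4-o(1)$. Lemma~\ref{lem:transfer} gives $\Pr[R\in E]=0$.
\end{proofof}

\subsection{Proof for Theorem~\ref{theo:first}}

\begin{proofof}{Theorem~\ref{theo:first}}
We may assume $K<2^d$. Condition on $x$, on all the labelings, and on the coins of $\mathcal A$. This determines which blocks are raised and when. Perform the raises one at a time. The set $J$ of each raise is independent of $\theta$ and of all the oracles seen before that raise.

\textbf{Step 1: the list stays the same.}
On $Y_0$ the procedure reads at most $2^d\tau$ bits. By \eqref{eq:cell}, the probability that some raise overwrites one of them is at most
\[
3\cdot2^d\cdot2^d\tau\cdot\epsilon=O(\tau2^{-n}).
\]
Otherwise the procedure reads the same bits and produces the same list at all times.

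\textbf{Step 2: no test bit falls.}
Let $y$ be one of the strings listed on $Y_0$, and consider a raise that changes the oracle from $Y$ to $Y'$. Condition on all the oracles up to $Y$, and fix a prover. By Lemma~\ref{lem:bbbv}, \eqref{eq:cell} and Jensen's inequality, the expected absolute change in this prover's acceptance probability is at most $2\tau\sqrt\epsilon$. Taking provers that approach $\val(y,Y)$ gives
\[
\Ex\bigl[\max\{0,\ \val(y,Y)-\val(y,Y')\}\bigr]\le2\tau\sqrt\epsilon.
\]
The threshold $\theta$ is independent of $y$, $Y$ and $Y'$, and has density $3$. So the test bit of $y$ falls from $1$ to $0$ with probability at most $6\tau\sqrt\epsilon$. The probability that this happens for some string and some raise is at most
\[
2^d\cdot3\cdot2^d\cdot6\tau\sqrt\epsilon=O(\tau2^{-n/2}).
\]

\textbf{Step 3: counting errors.}
Suppose neither bad event occurs. Then each test bit changes at most once, so the output changes at most $K$ times. The correct answer changes at all $2^d-1$ steps. Hence at least $2^d-1-K$ pairs $\{j,j+1\}$ contain a time at which the output is wrong. Each time lies in at most two pairs, so the output is wrong at least $(2^d-1-K)/2$ times. Dividing by $2^d$ gives the bound.
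\end{proofof}

\section{Proof for the higher levels}\label{sec:higher}

Let $k\ge2$. Take the formulas of Theorem~\ref{theo:rst}, decreasing $c$ so that $1/c$ is an integer. Our gadget is $g=G_m$ with $m=(2d+n)/c$, so that $\eta=2^{-2d-n}$. In the coupling, $z^0$ and $z^1$ are independent.

\begin{theo}\label{theo:higher}
Let $M$ be a randomized polynomial-time machine that makes $q$ queries to the language of a fixed $\Sigma_k$ oracle machine. For all large $n$ with $q(n)<d(n)$,
\[
\err(M)\ \ge\ \tfrac12\bigl(1-2^{q-d}\bigr)-O(2^{-n}).
\]
\end{theo}

\subsection{Proof for Theorem~\ref{theo:hier} with $k\ge2$ and Theorem~\ref{theo:post}(a)}

\begin{proofof}{Theorem~\ref{theo:hier} for $k\ge2$}
Take $d=q+1$ against deterministic machines and $d=q+2$ against randomized ones. The upper bounds are \eqref{eq:upper}. Theorem~\ref{theo:higher} gives $\err(M)\ge1/4-o(1)$ and $\err(M)\ge3/8-o(1)$ respectively. Apply Lemma~\ref{lem:transfer}, with $\beta=0$ or $\beta=1/3$, to the set of oracles for which $M$ decides $L^R$.
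\end{proofof}

\begin{proofof}{Theorem~\ref{theo:post}(a)}
If $d=O(\log n)$, use the first containment in \eqref{eq:sandwich}. Otherwise replace $d$ by $\min(d,\lfloor2\gamma n\rfloor)$, which is still not $O(\log n)$. Then $L^R\in\cP^{\Sigma_k[d]}$.

Every machine with $q=O(\log n)$ queries has $q(n)\le d(n)-2$ for infinitely many $n$. At these lengths its error is at least $3/8-o(1)$, by Theorem~\ref{theo:first} if $k=1$ and by Theorem~\ref{theo:higher} if $k\ge2$. By Lemma~\ref{lem:transfer}, $L^R\notin\BPP^{\Sigma_k[O(\log n)]}$ with probability $1$. The second containment in \eqref{eq:sandwich} finishes the proof.
\end{proofof}

\subsection{Proof for Theorem~\ref{theo:higher}}

Inequality \eqref{eq:onesided} compares only probabilities, so here we count mind changes in expectation.

\begin{proofof}{Theorem~\ref{theo:higher}}
Assume that $M$ always makes exactly $q$ queries. Condition on $x$, on all the labelings, and on the coins of $M$. Identify a sequence of $q$ answers with an integer $a\in\{0,\dots,2^q-1\}$, the first answer being the most significant bit. Let $o_a(R)$ be the output of $M$ when it is given the answers $a$. Let $\Lambda(R)$ be the true sequence of answers, and let $o(R)=o_{\Lambda(R)}(R)$ be the true output.

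\textbf{Step 1: two quantities with $\Sigma_k$ lower bounds.}
Call $a$ \emph{supported} if every query that it answers positively is a yes-instance. The true sequence is supported. A larger sequence is not, since at the first difference it answers a no-instance positively. So $\Lambda\ge\ell$ holds exactly when some $a\ge\ell$ is supported, and this is a $\Sigma_k$ predicate. For $1\le\ell\le2^q$,
\[
\Lambda+o\ge\ell\quad\Longleftrightarrow\quad
\Lambda\ge\ell\ \text{ or }\ \bigl(\Lambda\ge\ell-1\text{ and }o_{\ell-1}=1\bigr).
\]
As $o_{\ell-1}$ is computable in polynomial time with oracle $R$, this too is a $\Sigma_k$ predicate. The same holds for $\Lambda+1-o\ge\ell$. By the standard translation~\cite{FSS84}, each of these predicates is computed from the oracle bits by a circuit of depth $k+1$ and size $2^{\poly(n)}\le2^{2^{cm}}$ with top gate OR.

\textbf{Step 2: the effect of the raises.}
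Under our conditioning the blocks are independent, and a raise changes the distribution of one block. Fix the other blocks and apply \eqref{eq:onesided}. The raise lowers the probability of each predicate from Step 1 by at most $4\eta$. Summing over $\ell$, it lowers each of $\Ex[\Lambda+o]$ and $\Ex[\Lambda+1-o]$ by at most $2^{q+2}\eta$.

Let $r_j$ be the number of raises between times $j$ and $j+1$. The two bounds together give
\[
\bigl|\Ex\,o(Y_{j+1})-\Ex\,o(Y_j)\bigr|\ \le\ \Ex\,\Lambda(Y_{j+1})-\Ex\,\Lambda(Y_j)+2^{q+2}\eta\,r_j.
\]

\textbf{Step 3: counting errors.}
Let $\epsilon_j=\Pr[o(Y_j)\ne j\bmod2]$. The left side above is at least $1-\epsilon_j-\epsilon_{j+1}$. Sum over $j$, using $0\le\Lambda\le2^q-1$ and $\sum_jr_j\le3\cdot2^d$:
\[
2^d-1-2\sum_j\epsilon_j\ \le\ 2^q-1+12\cdot2^{q+d}\eta\ \le\ 2^q-1+12\cdot2^{-n}.
\]
Rearrange, divide by $2^{d+1}$, and average over the conditioning.
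\end{proofof}

\section{Proof for Lemma~\ref{lem:chain}}\label{sec:chain}

We run a binary counter on a randomly placed binary subtree. Each node of this subtree gains one element before the counter enters it, one when the counter moves from its first child to its second, and one after the counter leaves. The first and the last of these elements hide which children are used.

Prescribing the size of a label costs a factor $O(\sqrt b)$ in the second moment. A hidden child is one of $\Omega(b)$ equally likely candidates. Since $\sqrt b\ll b$, the cost of a subtree away from the counter stays bounded, whatever its depth.

\begin{proofof}{Lemma~\ref{lem:chain}}
Write $s=b/2$, which is even, and $\pi(t)=\binom bt p^t(1-p)^{b-t}$. For large $n$ we have $|p-1/2|\le1/b$.

\textbf{Choice of the initial sizes.}
For each $i\in[d]$ we choose a distribution $\nu_i$ on the integers in $[b/3,\,2b/3-3]$, and put
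\[
\kappa_i=\max_{0\le e\le3}\ \sum_t\frac{\nu_i(t)^2}{\pi(t+e)},\qquad \kappa=\max_i\kappa_i.
\]
By Cauchy--Schwarz, $\kappa_i\ge1$.

In the narrow setting, and for $i=d$ in the wide setting, let $\nu_i$ be the point mass at $s-1$. Stirling's formula and $4p(1-p)\ge1-4/b^2$ give $\kappa_i=O(\sqrt b)$.

For $i<d$ in the wide setting, let $\nu_i$ be $\pi$ conditioned on $H=\{t:|t-pb|\le b^{2/3}\}$. Chebyshev's inequality gives $\pi(H)\ge1-b^{-1/3}$. For $t$ within distance $2$ of $H$,
\[
\frac{\pi(t)}{\pi(t+1)}=\frac{(t+1)(1-p)}{(b-t)p}=1+O(b^{-1/3}).
\]
Hence $\kappa_i=1+O(b^{-1/3})$.

The implied constants are absolute. So in both settings $\kappa\le b/100$, provided $b_0$ and $n$ are large enough.

\textbf{Construction of $X_0,\dots,X_{2^d-1}$.}
We select \emph{live} nodes and give each a binary \emph{address}. The root is live and has the empty address. Let $v$ be a live node with address $\alpha\in\{0,1\}^{i-1}$. Independently of all earlier choices, draw $t\sim\nu_i$ and a uniformly random chain
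\[
A_0\subset A_1\subset A_2\subset A_3\subseteq[b],\qquad |A_e|=t+e.
\]
If $i<d$, the children $(v,A_1)$ and $(v,A_2)$ are live, with addresses $\alpha0$ and $\alpha1$. There are $2^d-1$ live nodes in all. Every other node receives an independent label from $\mu$, the same at all times.

Write the time $j$ in binary as $j_1\cdots j_d$, most significant digit first. Comparing strings lexicographically, label the live node $v$ by
\[
X_j(v)=\begin{cases}
A_0 & \text{if } j_1\cdots j_{i-1}<\alpha,\\
A_{1+j_i} & \text{if } j_1\cdots j_{i-1}=\alpha,\\
A_3 & \text{if } j_1\cdots j_{i-1}>\alpha.
\end{cases}
\]
Call $\alpha$ \emph{active} at time $j$ in the middle case, and \emph{idle} otherwise. Every extension of an idle address is idle.

\textbf{Step 1: property (i).}
As $j$ grows, each live label moves only upward in its chain. It gains at most three elements.

\textbf{Step 2: property (ii).}
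Follow the labels from the root, setting $S_i=X_j(S_1,\dots,S_{i-1})$. By induction, the node $(S_1,\dots,S_{i-1})$ is live with address $j_1\cdots j_{i-1}$, and $S_i$ is its set $A_{1+j_i}$. In the narrow setting $|S_i|=s+j_i$ for all $i$. In both settings $|S_d|=s+j_d$, and the sequence $(S_1,\dots,S_d)$ is admissible.

Any other admissible sequence first differs from this one by choosing a proper subset of some $S_i$. Its vector of sizes is then lexicographically smaller. So the last entry of $\lambda(X_j)$ is $s+j_d$, which has the parity of $j$.

\textbf{Step 3: a recursion for the second moment.}
Fix $j$. Let $\omega$ denote all the choices of chains, and let $\omega(v)$ be the label of a live node $v$ at time $j$. Given $\omega$, the density of $X_j$ with respect to $\mu$ is the product, over live $v$, of $\one[X(v)=\omega(v)]/\mu(\omega(v))$. Each factor has mean $1$ under $\mu$, and different factors are independent. Taking two independent copies $\omega,\omega'$, we get
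\begin{equation}\label{eq:moment}
\sum_X\frac{\Pr[X_j=X]^2}{\mu(X)}
=\Ex_{\omega,\omega'}\prod_{v\text{ live in both}}\frac{\one[\omega(v)=\omega'(v)]}{\mu(\omega(v))}.
\end{equation}

Suppose $v$ is live in both copies, with the same address $\alpha\in\{0,1\}^{i-1}$. Let $W(\alpha)$ be the conditional expectation of the part of the product that comes from $v$ and its descendants. It depends only on $\alpha$, because the choices at and below $v$ are fresh. Set $W(\alpha)=1$ for $|\alpha|=d$. The quantity \eqref{eq:moment} is $W$ at the empty address.

The labels of $v$ in the two copies are $A_e$ and $A'_e$, for the same index $e$. The factor of $v$ has expectation
\[
\Ex\,\frac{\one[A_e=A'_e]}{\mu(A_e)}=\sum_t\frac{\nu_i(t)^2}{\pi(t+e)}\le\kappa_i.
\]
It vanishes unless $A_e=A'_e$, so condition on a common value of these two sets. The two copies then drew the same $t$. Comparing sizes, they can share a live child only through the events
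\[
E_0=\{A_1=A'_1\},\qquad E_1=\{A_2=A'_2\}.
\]
Under $E_c$ the shared child has address $\alpha c$ in both copies. The choices below different children are independent. So the proper descendants of $v$ contribute, in conditional expectation,
\begin{equation}\label{eq:children}
\Ex\prod_{c\,:\,E_c\text{ holds}}W(\alpha c).
\end{equation}

\textbf{Step 4: idle addresses.}
We show by downward induction that $W(\alpha)\le2\kappa$ for every idle $\alpha$. Here $e\in\{0,3\}$. Given $A_e$, the sets $A_1$ and $A_2$ arise by successively adding two random elements if $e=0$, or removing two if $e=3$. The elements come from a pool of size $h=b-t$ or $h=t+3$, and $h\ge b/3+3$. The events $E_0$ and $E_1$ therefore have probabilities $1/h$ and $1/\binom h2$, in some order. They hold together with probability $1/(h(h-1))$. In particular,
\[
\Pr[E_0]\le3/b,\qquad\Pr[E_1]\le3/b,\qquad\Pr[E_0\cap E_1]\le(3/b)^2.
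\]
Both $W(\alpha0)$ and $W(\alpha1)$ are at most $2\kappa$, by induction or because they equal $1$. So \eqref{eq:children} is at most
\[
\Ex\bigl[(1+2\kappa\one_{E_0})(1+2\kappa\one_{E_1})\bigr]\le(1+6\kappa/b)^2\le2,
\]
using $\kappa\le b/100$. Hence $W(\alpha)\le2\kappa_i\le2\kappa$.

\textbf{Step 5: active addresses.}
Let $\alpha=j_1\cdots j_{i-1}$, so that $e=1+j_i$. The event $E_{j_i}$ holds by our conditioning. The other event has probability $1/(b-t-1)$ or $1/(t+2)$, which is at most $3/b$. The corresponding child contributes at most $2\kappa$, by Step 4. Thus
\[
W(j_1\cdots j_{i-1})\le\kappa_i\,(1+6\kappa/b)\,W(j_1\cdots j_i),
\]
and \eqref{eq:moment} is at most $\prod_{i=1}^d\kappa_i(1+6\kappa/b)$.

In the narrow setting each factor is at most $b_0$, so the product is at most $b_0^{2\gamma n}\le2^{n/2}$. In the wide setting $d\le b^{1/3}$, so the product is at most
\[
O(\sqrt b)\cdot\bigl(1+O(b^{-1/3})\bigr)^d=O(\sqrt b)=\poly(n).
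\]
This proves property (iii) for all large $n$.
\end{proofof}

\appendix

\section{Missing proofs in Section~\ref{sec:pre}}

\begin{proofof}{Lemma~\ref{lem:stock}}
Suppose $M$ tosses $r$ coins on input $y$. Let $C_c\subseteq\{0,1\}^{20r}$ be the set of coin sequences on which twenty independent runs all output $c$. If $M$ has answer $c$, then $C_c\ne\emptyset$ and $|C_c|\ge2^{20}|C_{1-c}|$.

Draw a pairwise independent hash function from $\{0,1\}^{20r}$ to itself. For each of the two sets and each $0\le\ell\le20r$, ask whether the set has an element whose hash begins with $\ell$ zeros. These are parallel $\NP^O$ queries. Output the index of the set with more positive answers.

If $C_{1-c}$ is empty, the output is correct. Otherwise choose $\ell$ with $2^9\le2^{-\ell}|C_c|\le2^{10}$. By Chebyshev's inequality, $C_c$ gets a positive answer at $\ell$ with probability at least $1-2^{-9}$. By Markov's inequality, $C_{1-c}$ gets one with probability at most $2^{-10}$. The answers are monotone in $\ell$, so the output is correct with probability greater than $0.99$. Take the majority of $O(n)$ parallel repetitions.
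\end{proofof}

\begin{proofof}{Proposition~\ref{prop:toda}}
The theorem of Toda and Ogiwara~\cite{TO92} and Tarui~\cite{Tar93} relativizes. It gives, for each $\PH$ oracle machine, a $\PP$ oracle machine $M$ with the following property. For every oracle and every input $x$ of length $n$, the answer $M(x,r)$ is correct for all but a $2^{-2n}$ fraction of the strings $r$ of some polynomial length.

Read $r$ from oracle positions that are longer than any query either machine makes at length $n$. Then $r$ is independent of the part of the oracle that they read. Some input of length $n$ is answered wrongly with probability at most $2^{-n}$. By the Borel--Cantelli lemma, almost surely only finitely many inputs are answered wrongly, and a table corrects them. The equality $\PP^R=\PostBQP^R$ is the relativized form of~\cite{Aar05}.
\end{proofof}

\end{document}
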